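\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Pp}{\mathcal P}
\newcommand{\St}{\mathcal S}
\newcommand{\Dt}{\mathcal D_\tau^{-1}(\A)}
\newcommand{\Daz}{D_{\alpha,z}}
\newcommand{\Qaz}{Q_{\alpha,z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Quantum relative entropies without surjectivity]{Wigner's theorem for quantum relative entropies without surjectivity: rigidity and universality}
\author{Claude}
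\date{Autonomous unpublished manuscript}

\begin{abstract}
We study entropy preserving maps between the normal state spaces of arbitrary von Neumann algebras, assuming neither linearity nor surjectivity. For the $\alpha$-$z$-R\'enyi relative entropies of order $\alpha<1$ that satisfy data processing, the fidelity excepted, every such map is an affine, reversible encoding along a Jordan *-monomorphism. In the absence of type $\mathrm I_2$ summands the same holds for every finite continuous divergence for which equality in data processing implies reversibility. Both results come from a Gleason type theorem: a uniformly continuous map that respects orthogonality and orthogonal mixtures of states is affine. At order one the picture reverses. For $\alpha\ge1$ the classical R\'enyi divergence contains an exact copy of every lower semicontinuous divergence on a separable metric space that obeys a Pinsker inequality. Hence a quantum R\'enyi relative entropy on density matrices has a classical model if and only if its order is at least one.
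\end{abstract}

\maketitle

\section{Introduction and statements of the results}

The R\'enyi divergence of order $\alpha$ of two probability distributions on a countable set is
\[
D_\alpha(P\|P')=\frac1{\alpha-1}\log\sum_iP(i)^\alpha P'(i)^{1-\alpha},
\]
and $D_1$ is the Kullback--Leibler divergence. This family has several quantum versions. One would like to know how much of a quantum system each of them remembers, and whether they really differ. Moln\'ar \cite{Mol} answered both questions for surjective maps between density spaces of $C^*$-algebras with faithful traces. A surjection that preserves one of these quantities is a Jordan *-isomorphism times a central element, and a surjection that turns one of them into another exists only for commutative algebras.

Surjectivity is needed in the first step of those proofs, where the order is recovered from the entropy. It also excludes a basic situation of information theory, the encoding of a small system into a large one. Earlier results are of three kinds. Bijective preservers have been described for many quantities \cite{GM,LNW,Vir}. Bijectivity can be dropped for maps of a finite dimensional state space into itself \cite{MNS,MS}. Finally, for maps already known to be linear and positive, preservation of a relative entropy implies reversibility; this is Petz's theorem \cite{Petz}, extended to R\'enyi entropies and positive maps in \cite{HJ,JvL,vLW}. These results do not say whether an entropy preserving map into a larger system has to be linear.

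We show that the answer depends on the order. Below order one, Moln\'ar's conclusions survive without surjectivity, and the description of the preservers needs no trace. From order one on, both conclusions fail completely.

Let us fix the notation. Throughout, $\M$ and $\N$ are von Neumann algebras and $\St(\M)$ is the set of normal states of $\M$. We identify $\M_*$ with the Haagerup space $L^1(\M)$, see \cite{Terp}. The support of $\rho\in\M_*^+$ is $s(\rho)$, and $\rho\perp\sigma$ means $s(\rho)s(\sigma)=0$. For $\omega\in\St(\N)$ we write $\N_\omega$ for the centralizer of $\omega$ in $s(\omega)\N s(\omega)$. For $0<\alpha<1$ and $z>0$ put
\[
\Qaz(\rho\|\sigma)=\bigl\|\sigma^{\frac{1-\alpha}{2z}}\rho^{\frac\alpha{2z}}\bigr\|_{2z}^{2z},\qquad
\Daz(\rho\|\sigma)=\frac1{\alpha-1}\log\Qaz(\rho\|\sigma).
\]
The choice $z=1$ gives Petz's R\'enyi relative entropy and $z=\alpha$ the sandwiched one. By \cite[Theorem 1]{Kato}, see also \cite{HJ}, $\Qaz$ is jointly norm continuous, and for $z\ge\max\{\alpha,1-\alpha\}$ the data processing inequality
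\begin{equation}\label{E:dpi}
\Daz(\rho\circ\Gamma\|\sigma\circ\Gamma)\le\Daz(\rho\|\sigma)
\end{equation}
holds for every normal unital positive map $\Gamma$. We call $(\alpha,z)$ \emph{admissible} if
\[
0<\alpha<1,\qquad z\ge\max\{\alpha,1-\alpha\},\qquad(\alpha,z)\ne(\tfrac12,\tfrac12).
\]

\begin{definition}
A map $\phi:\St(\M)\to\St(\N)$ is of \emph{the standard form} if there are a normal unital positive map $\Psi:\N\to\M$ and a normal Jordan *-monomorphism $J:\M\to\N$ such that $\Psi\circ J=\mathrm{id}_\M$ and $\phi(\rho)=\rho\circ\Psi$ for all $\rho$.
\end{definition}

Such a map is affine, and restriction along $J$ undoes it. A typical example on matrices is $\rho\mapsto(\rho\otimes\omega_1)\oplus(\rho^T\otimes\omega_2)$, where $\omega_1,\omega_2$ are fixed positive matrices of total trace one.

\begin{theorem}\label{T:Renyi}
Let $(\alpha,z)$ be admissible and let $\M,\N$ be arbitrary. For any map $\phi:\St(\M)\to\St(\N)$ the following are equivalent:
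\begin{itemize}
\item[(i)] $\Daz(\phi(\rho)\|\phi(\sigma))=\Daz(\rho\|\sigma)$ for all $\rho,\sigma$;
\item[(ii)] $\Daz(\phi(\rho)\|\phi(\sigma))\le\Daz(\rho\|\sigma)$ for all $\rho,\sigma$, and $\rho\perp\sigma$ implies $\phi(\rho)\perp\phi(\sigma)$;
\item[(iii)] $\phi$ is of the standard form.
\end{itemize}
A map that is defined and satisfies \textup{(i)} only on a norm dense subset of $\St(\M)$ extends to a map of the standard form.
\end{theorem}

The point $(\frac12,\frac12)$, which corresponds to the fidelity, must be excluded. Sending a probability vector $(p_i)$ to the vector state of $(\sqrt{p_i})$ preserves the fidelity and is not affine.

The next result removes surjectivity from the theorem on essential difference. Let $\A$ be a unital $C^*$-algebra with a faithful tracial state $\tau$, and let $\Dt$ be the set of its positive invertible elements of trace one. The R\'enyi relative entropies of order $\alpha$ considered in \cite{Mol} are the functions $(\alpha-1)^{-1}\log Q(A\|B)$ on $\Dt$, where $Q(A\|B)$ is one of
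\begin{equation}\label{E:list}
\begin{gathered}
\tau\bigl((B^{\frac{1-\alpha}{2z'}}A^{\frac\alpha{z'}}B^{\frac{1-\alpha}{2z'}})^{z'}\bigr)\quad(z'>0),\qquad
\tau\bigl(B(B^{-1/2}AB^{-1/2})^\alpha\bigr),\\
\tau\bigl(\exp(\alpha\log A+(1-\alpha)\log B)\bigr).
\end{gathered}
\end{equation}

\begin{theorem}\label{T:diff}
Let $(\alpha,z)$ be admissible and let $D$ be any of the relative entropies of order $\alpha$ given by \eqref{E:list}. Suppose that $\phi:\Dt\to\St(\N)$ satisfies
\[
\Daz(\phi(A)\|\phi(B))=D(A\|B),\qquad A,B\in\Dt.
\]
Then there are $\omega\in\St(\N)$ and a unital Jordan *-monomorphism $J:\A\to\N_\omega$ with $\omega\circ J=\tau$ and $\phi(A)=J(A)\omega$. If $D$ is not the $\alpha$-$z$ entropy with the same $z$, or if $\N$ is commutative, then $\A$ is commutative.
\end{theorem}

So below order one no quantum R\'enyi relative entropy on a non-commutative algebra can be reproduced by probability distributions, however these are assigned to the states. For $\alpha\ge1$ the opposite is true.

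\begin{theorem}\label{T:univ}
Let $\alpha\ge1$, let $(X,d)$ be a separable metric space, and let $D:X\times X\to[0,\infty]$ be lower semicontinuous with $D(x,x)=0$ and $D(x,y)\ge d(x,y)^2$. Then there are strictly positive probability distributions $P_x$, $x\in X$, on a countable set such that
\[
D_\alpha(P_x\|P_y)=D(x,y),\qquad x,y\in X.
\]
\end{theorem}

The hypotheses cannot be weakened, since $D_\alpha$ itself satisfies them for a multiple of the $\ell^1$-metric. The closest earlier result we know is L\^e's embedding theorem \cite{Le}, which realizes by a statistical model the second and third order terms of a smooth divergence along the diagonal.

\begin{corollary}\label{C:univ}
For every $\alpha\ge1$, each of the following functions can be written as $D_\alpha(P_\rho\|P_\sigma)$ with probability distributions $P_\rho$ on a countable set:
\begin{itemize}
\item[(a)] Araki's relative entropy on $\St(\M)$, for any $\M$ with separable predual;
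\item[(b)] the Umegaki and Belavkin--Staszewski relative entropies, and all R\'enyi relative entropies \eqref{E:list} of any order greater than one, on the invertible $n\times n$ density matrices.
\end{itemize}
\end{corollary}

All quantum versions agree on commuting states. Hence, once surjectivity is dropped, any entropy in (b) can be transformed into any other. The target here is infinite dimensional, and the $P_\rho$ need not have bounded ratios.

The mechanism behind Theorem \ref{T:Renyi} does not involve the R\'enyi formula. Call $\phi:\St(\M)\to\St(\N)$ an \emph{orthogonal map} if it is uniformly norm continuous and, whenever $\rho\perp\sigma$,
\[
\phi(\rho)\perp\phi(\sigma),\qquad\phi(t\rho+(1-t)\sigma)=t\phi(\rho)+(1-t)\phi(\sigma)\quad(0\le t\le1).
\]
The following Gleason type statement is our main structural result.

\begin{theorem}\label{T:Gleason}
If $\M$ has no direct summand of type $\mathrm I_2$, then every orthogonal map $\St(\M)\to\St(\N)$ is affine and of the standard form.
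\end{theorem}

The restriction on $\M$ is necessary, as the radial extension of a nonlinear odd homeomorphism of the Bloch sphere shows. The difficulty lies in type III, where a normal state may commute with no nontrivial projection. Watanabe \cite{Wat} asked whether continuous, homogeneous, orthogonally additive scalar functions on $\M_*^+$ are linear. Sherman \cite{She} proved this for the approximately semifinite algebras without type $\mathrm I_2$ summand, a class that contains the hyperfinite ones of type III. Theorem \ref{T:Gleason} needs no approximation property. It concerns orthogonality preserving maps, and we do not decide the scalar question.

As an application we treat a whole class of divergences at once. A \emph{channel} is a normal unital completely positive map. A \emph{divergence} assigns a number $D(\rho\|\sigma)\in[0,\infty]$ to each pair of normal states on each von Neumann algebra, vanishes for $\rho=\sigma$, and does not increase under channels. It is \emph{strict} if, whenever a channel leaves $D(\rho\|\sigma)$ unchanged, some other channel recovers $\rho$ and $\sigma$ from their images.

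\begin{theorem}\label{T:strict}
Let $D$ be a finite valued strict divergence that is continuous on the states of $M_2(\mathbb C)$. If $\M$ has no direct summand of type $\mathrm I_2$, then every map $\St(\M)\to\St(\N)$ that preserves $D$ is of the standard form.
\end{theorem}

By Petz's theorem \cite{JP,Petz} this applies, for instance, to the quantum Jensen--Shannon divergence. Finiteness cannot be omitted, by Corollary \ref{C:univ}(a). For $\alpha<1$ we do not describe maps whose target carries an entropy from \eqref{E:list} other than an admissible $\Daz$.

\section{Proofs and some further results}

We begin with the plan. A map that preserves a suitable divergence is orthogonal, so the main task is to show that orthogonal maps are additive. On finite algebras the trace reduces this to Gleason's theorem. On type III algebras we show first that the map is equivariant under partial isometries. We then use a Markov operator to turn uniform continuity into a quadratic estimate, which forces the map to respect the modular structure. Theorem \ref{T:univ} is independent of all this and is proved last.

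Until Proposition \ref{P:main}, $\phi$ is an orthogonal map. We extend it to $\M_*^+$ by positive homogeneity and write $\bar\rho=\phi(\rho)$. The extension is continuous and preserves norms, and
\[
\rho\perp\sigma\quad\Longrightarrow\quad\bar\rho\perp\bar\sigma\ \text{ and }\ \phi(\rho+\sigma)=\bar\rho+\bar\sigma.
\]
Its restriction to any corner $e\M e$ has the same properties. For a projection $e\in\M$ let
\begin{equation}\label{E:J}
J(e)=\bigvee\{s(\bar\rho):s(\rho)\le e\}.
\end{equation}
Thus $e\perp f$ implies $J(e)\perp J(f)$. We shall use the Mackey--Gleason theorem of Bunce and Wright \cite{BW}: on a von Neumann algebra without type $\mathrm I_2$ summand, every bounded finitely additive map from the projections to a Banach space extends to a bounded linear map.

The first lemma follows Yeadon's method \cite{Yea}.

\begin{lemma}\label{L:finite}
Let $\tau$ be a faithful normal tracial state on $\M$ and put $\omega=\bar\tau$. There is a map $J_0$ from the self-adjoint part of $\M$ to $\N_\omega$ which agrees with a unital *-homomorphism on each abelian von Neumann subalgebra and satisfies
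\[
\omega\circ J_0=\tau,\qquad\phi(a\tau)=J_0(a)\omega\quad(a\ge0).
\]
If $J_0$ is linear, in particular if $\M$ has no type $\mathrm I_2$ summand, then $\phi$ is additive.
\end{lemma}

\begin{proof}
For a projection $f$ put $J_0(f)=s(\phi(f\tau))$. The sum $\omega=\phi(f\tau)+\phi((1-f)\tau)$ is orthogonal, so $J_0(f)\in\N_\omega$ and $\phi(f\tau)=J_0(f)\omega$. Also, $J_0$ is additive on orthogonal projections. The spectral theorem extends it to a *-homomorphism on each abelian von Neumann subalgebra. The formula for $\phi(a\tau)$ holds for simple $a$ by orthogonal additivity, and in general by continuity. The last assertion follows from \cite{BW} and the density of the functionals $a\tau$ in $\M_*^+$.
\end{proof}

In the next four lemmas $\M$ is $\sigma$-finite and of type III. Recall that two projections are then equivalent as soon as they have the same central support. Moreover, every projection $e$ is the limit of an increasing sequence $(e_n)$ with $e_n\sim e-e_n\sim e$.

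\begin{lemma}\label{L:Jordan}
The map \eqref{E:J} extends to a normal Jordan *-homomorphism $J:\M\to\N$.
\end{lemma}

\begin{proof}
For $\xi\in L^2(\M)$ put $\Phi(\xi)=\phi(\xi\xi^*)$. If $\xi^*\eta=0$ and $\xi^*\xi=\eta^*\eta$, then also $(\xi+\eta)^*(\xi-\eta)=0$. Both sides of
\[
(\xi+\eta)(\xi+\eta)^*+(\xi-\eta)(\xi-\eta)^*=2\xi\xi^*+2\eta\eta^*
\]
are then orthogonal sums, and so
\begin{equation}\label{E:par}
\Phi(\xi+\eta)+\Phi(\xi-\eta)=2\Phi(\xi)+2\Phi(\eta).
\end{equation}

Let $e\perp f$ and $s(\rho)\le e+f$. We claim that $s(\bar\rho)\le J(e)+J(f)$. Cutting by central projections splits $\rho$ orthogonally, and the claim is trivial where $e$ or $f$ vanishes. So we may assume $e\sim f\sim e+f$. By continuity we may also assume $s(\rho)\le e'+f'$, where $e'\le e$, $f'\le f$, $e-e'\sim e$ and $f-f'\sim f$. Choose partial isometries $a,b$ with initial projection $e+f$ and final projections $e-e'$ and $f-f'$. Put
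\[
\xi=\rho^{1/2},\qquad\eta=af\xi+be\xi.
\]
Then $\xi^*\eta=0$ and $\eta^*\eta=\xi^*\xi$, so \eqref{E:par} gives $2\bar\rho\le\Phi(\xi+\eta)+\Phi(\xi-\eta)$. For $\zeta=\xi\pm\eta$ we have $e\zeta=e\xi\pm af\xi$ and $f\zeta=f\xi\pm be\xi$, whence $(e\zeta)^*(e\zeta)=(f\zeta)^*(f\zeta)=\rho$. Applying \eqref{E:par} to the pair $e\zeta,f\zeta$ we get $\Phi(\zeta)\le2\Phi(e\zeta)+2\Phi(f\zeta)$. The right side is supported in $J(e)+J(f)$, which proves the claim.

Thus $J$ is finitely additive, and by \cite{BW} it has a bounded linear extension. This extension maps orthogonal projections to orthogonal projections, so it is a Jordan *-homomorphism. If $e_i\uparrow e$ and $s(\rho)\le e$, then $e_i\rho e_i\to\rho$. Hence $J(e)=\bigvee J(e_i)$, and $J$ is normal.
\end{proof}

By \cite[Theorem 3.3]{Sto} there is a projection $q\in\N$, commuting with $J(\M)$, such that $J(\cdot)q$ is a homomorphism and $J(\cdot)(1-q)$ is an antihomomorphism. Put
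\[
\Theta(x)=J(x)q+J(x^*)(1-q).
\]
The map $\Theta$ is real linear, multiplicative, *-preserving, contractive and $\sigma$-weakly continuous. It agrees with $J$ on self-adjoint elements. Fix a projection $g$ with $g\sim1-g$ and let $\Pp=g\M g$.

\begin{lemma}\label{L:equiv}
If $v\in\Pp$ is a partial isometry and $s(\rho)\le v^*v$, then $\phi(v\rho v^*)=\Theta(v)\bar\rho\,\Theta(v)^*$.
\end{lemma}

\begin{proof}
First let $v\in\M$ be a partial isometry for which $e=v^*v$ and $f=vv^*$ are orthogonal. Put $u=v+v^*$ and
\[
\chi=\rho+v\rho v^*=\tfrac12(e+v)\rho(e+v)^*+\tfrac12(e-v)\rho(e-v)^*.
\]
The last two terms are supported in the orthogonal projections $(e+f\pm u)/2$. Therefore $J(u)\bar\chi J(u)=\bar\chi$. On the other hand $\bar\chi=\bar\rho+\phi(v\rho v^*)$, with terms supported in $J(e)$ and $J(f)$. Since $\Theta(v)=\Theta(v)J(e)=J(f)J(u)$, we obtain
\[
\Theta(v)\bar\rho\,\Theta(v)^*=\Theta(v)\bar\chi\,\Theta(v)^*=J(f)\bar\chi J(f)=\phi(v\rho v^*).
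\]
For $v\in\Pp$, take a partial isometry $w$ from $g$ onto $1-g$. Then $v=(vw^*)(wv^*v)$ is a product of two partial isometries of the kind just treated.
\end{proof}

We come to the central step. The operator $T$ in its proof is a discrete version of a Davies generator \cite{Dav}. Smoothing a vector by a power of a reversible Markov operator is an idea from Ball's work on Lipschitz extensions \cite{Ball}.

\begin{lemma}\label{L:key}
Let $\chi\in\Pp_*^+$ have support $e$, and let $x,y\in e\Pp e$ satisfy $x\chi^{1/2}=\chi^{1/2}y$. Then
\[
\Theta(x)\bar\chi^{1/2}=\bar\chi^{1/2}\Theta(y).
\]
\end{lemma}

\begin{proof}
We may assume that $\chi$ is a state and $\|x\|\le1/2$. We replace $\N$ by $J(g)\N J(g)$, so that $\Theta$ is unital on $\Pp$. Put $\xi=\chi^{1/2}$ and $\bar\xi=\bar\chi^{1/2}$.

\emph{I. Auxiliary systems.} For states we have the Powers--St\o rmer inequalities
\[
\|\rho^{1/2}-\sigma^{1/2}\|_2^2\le\|\rho-\sigma\|\le2\|\rho^{1/2}-\sigma^{1/2}\|_2.
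\]
So uniform continuity gives, for each $\varepsilon>0$, a constant $C_\varepsilon$ such that
\[
1-\ip{\bar\rho^{1/2}}{\bar\sigma^{1/2}}\le\varepsilon+C_\varepsilon\bigl(1-\ip{\rho^{1/2}}{\sigma^{1/2}}\bigr)
\]
for all states $\rho,\sigma$. Choose isometries $v_1,\dots,v_n\in\Pp$ with $\sum v_iv_i^*=1$. They identify $M_n(\Pp)$ with $\Pp$, and the $\Theta(v_i)$ identify $M_n(\N)$ with $\N$. Under these identifications $\Theta$ acts entrywise. Let $\Omega$ be a positive diagonal $n\times n$ matrix with $\Tr\Omega^2=1$. Orthogonal additivity and Lemma \ref{L:equiv} give $\phi(\chi\otimes\Omega^2)=\bar\chi\otimes\Omega^2$. Using Lemma \ref{L:equiv} again, for every unitary $W\in M_n(\Pp)$ and $\bar W=\Theta(W)$ we get
\begin{equation}\label{E:anc}
1-\ip{\bar W(\bar\xi\otimes\Omega)\bar W^*}{\bar\xi\otimes\Omega}
\le\varepsilon+C_\varepsilon\bigl(1-\ip{W(\xi\otimes\Omega)W^*}{\xi\otimes\Omega}\bigr).
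\end{equation}
The constant depends neither on $n$ nor on $\Omega$.

\emph{II. Spectral decomposition of $x$.} Let $\sigma_t$ and $\Delta$ be the modular group and the modular operator of $\chi$ on $e\Pp e$, so that $\Delta^{1/2}a\xi=\xi a$. For $F(s)=\int f(t)e^{its}\,dt$ with $f\in L^1(\mathbb R)$, put $a_F=\int f(t)\sigma_t(a)\,dt$. Then
\[
\|a_F\|\le\|f\|_1\|a\|,\qquad a_F\xi=F(\log\Delta)a\xi,\qquad\xi a_F=F(\log\Delta)\xi a.
\]
Let $\Lambda(s)=\max\{1-|s|,0\}$. For all translates and dilates of $\Lambda$ we have $\|f\|_1=1$. If $F=\Lambda(\cdot/R)$, the pair $x_F,y_F$ satisfies the hypothesis, and it tends $\sigma$-weakly to $x,y$ as $R\to\infty$. So we may assume that $\xi x$ lies in the spectral subspace of $\log\Delta$ for $[-R,R]$, with $R\ge1$. Below, $C$ denotes constants depending only on $R$.

For $0<\delta<1$ and $j\in\mathbb Z$ put
\[
\Lambda_j(s)=\Lambda(s/\delta-j),\qquad x_j=x_{\Lambda_j},\qquad\mu_j=e^{-j\delta/2}.
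\]
Only the indices with $|j|\delta\le R+\delta$ contribute. Sums over $j$ run over these, and their number $m$ satisfies $1/\delta\le m\le C/\delta$. We have $\sum x_j=x$ and $\|x_j\|\le1/2$. Since $x_j\xi-\mu_j\xi x_j=(\Delta^{-1/2}-\mu_j)\Lambda_j(\log\Delta)\xi x$ and $\sum\Lambda_j^2\le1$,
\begin{equation}\label{E:small}
\sum_j\|x_j\xi-\mu_j\xi x_j\|_2^2\le C\delta^2.
\end{equation}
Furthermore, $y_\delta=\sum\mu_jx_j$ tends to $y$ in norm as $\delta\to0$. Indeed, let $G$ be smooth, compactly supported and equal to $e^{-s/2}$ on $[-R-1,R+1]$. Then $\xi x_G=x\xi=\xi y$, so $x_G=y$. Also $y_\delta=x_{G_\delta}$, where $G_\delta$ is the piecewise linear interpolant of $G$ at the points of $\delta\mathbb Z$. Finally $G_\delta\to G$ in the Sobolev space $H^1(\mathbb R)$, and $\|f\|_1$ is bounded by a constant times $\|F\|_{H^1}$.

\emph{III. The Markov operator.} Put
\[
h_j=\begin{pmatrix}0&x_j\\-x_j^*&0\end{pmatrix},\qquad
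\Omega_j=\frac1{\sqrt{1+\mu_j^2}}\begin{pmatrix}\mu_j&0\\0&1\end{pmatrix},
\]
and let $\iota_j:L^2(\Pp)\to L^2(M_2(\Pp))$ be the isometry $\zeta\mapsto\zeta\otimes\Omega_j$. The operator $\ad h_j=[h_j,\cdot\,]$ on $L^2(M_2(\Pp))$ is skew-adjoint and has norm at most one. Define
\[
T=\frac1{2m}\sum_j\iota_j^*\bigl(e^{\ad h_j}+e^{-\ad h_j}\bigr)\iota_j.
\]
Define $\bar T$ on $L^2(\N)$ in the same way, with $\Theta(x_j)$ in place of $x_j$. For $|u|\le1$ we have $\cos u\ge0$ and $u^2/3\le1-\cos u\le u^2/2$. Hence $0\le T\le1$ and $0\le\bar T\le1$.

The $(1,2)$ entry of $[h_j,\zeta\otimes\Omega_j]$ is $(1+\mu_j^2)^{-1/2}(x_j\zeta-\mu_j\zeta x_j)$. When $\zeta=\zeta^*$, the only other nonzero entry is its adjoint. Together with \eqref{E:small} this gives
\begin{equation}\label{E:energy}
\ip{(1-T)\xi}\xi\le C\delta^3.
\end{equation}
The same computation for $\bar T$ gives
\begin{equation}\label{E:lower}
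\frac1m\sum_j\|\Theta(x_j)\zeta-\mu_j\zeta\Theta(x_j)\|_2^2\le C\ip{(1-\bar T)\zeta}\zeta,\qquad\zeta\in L^2(\N).
\end{equation}

Let $K$ be a positive integer. Choose indices $j_1,\dots,j_K$ and signs independently and uniformly at random. In $\Pp\otimes M_2^{\otimes K}$ let $W=w_K\cdots w_1$, where $w_k$ is the unitary $e^{\pm h_{j_k}}$ placed in $\Pp$ and the $k$th copy of $M_2$. Let $\Omega=\Omega_{j_1}\otimes\dots\otimes\Omega_{j_K}$. Each copy of $M_2$ is used only once, so the expectation of $\ip{W(\xi\otimes\Omega)W^*}{\xi\otimes\Omega}$ equals $\ip{T^K\xi}\xi$. The corresponding identity holds for $\bar W,\bar\xi,\bar T$. We take expectations in \eqref{E:anc} and use $1-T^K\le K(1-T)$ and \eqref{E:energy}. This yields
\begin{equation}\label{E:walk}
\ip{(1-\bar T^K)\bar\xi}{\bar\xi}\le\varepsilon+C_\varepsilon CK\delta^3.
\end{equation}

\emph{IV. Conclusion.} Take $K=\lceil\delta^{-5/2}\rceil$ and $\zeta_\delta=\bar T^K\bar\xi$. The left side of \eqref{E:walk} dominates $\|\bar\xi-\zeta_\delta\|_2^2$, and $\varepsilon$ is arbitrary. Hence $\zeta_\delta\to\bar\xi$ as $\delta\to0$. Since $(1-t)t^{2K}\le1/K$ on $[0,1]$, we also have $\ip{(1-\bar T)\zeta_\delta}{\zeta_\delta}\le1/K$. The $\mu_j$ are real, so \eqref{E:lower} and the Cauchy--Schwarz inequality give
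\[
\|\Theta(x)\zeta_\delta-\zeta_\delta\Theta(y_\delta)\|_2\le\sum_j\|\Theta(x_j)\zeta_\delta-\mu_j\zeta_\delta\Theta(x_j)\|_2\le CmK^{-1/2}\le C\delta^{1/4}.
\]
Letting $\delta\to0$ finishes the proof.
\end{proof}

\begin{lemma}\label{L:III}
The map $\phi$ is additive on $\M_*^+$.
\end{lemma}

\begin{proof}
Fix isometries $v_1,v_2\in\Pp$ with orthogonal ranges. We first show that
\begin{equation}\label{E:module}
\phi(x\rho x^*)=\Theta(x)\bar\rho\,\Theta(x)^*,\qquad x\in\Pp,\ \rho\in\Pp_*^+.
\end{equation}
We may assume $x=xs(\rho)$. Put $\sigma=x\rho x^*$ and write the polar decomposition $x\rho^{1/2}=\sigma^{1/2}v$, where $vv^*=s(\sigma)$. Lemma \ref{L:key} applies to $\chi=v_1\sigma v_1^*+v_2\rho v_2^*$ and the pair $v_1xv_2^*$, $v_1vv_2^*$. By Lemma \ref{L:equiv},
\[
\bar\chi^{1/2}=\Theta(v_1)\bar\sigma^{1/2}\Theta(v_1)^*+\Theta(v_2)\bar\rho^{1/2}\Theta(v_2)^*,
\]
so the conclusion of Lemma \ref{L:key} reads $\Theta(x)\bar\rho^{1/2}=\bar\sigma^{1/2}\Theta(v)$. Multiplying each side by its adjoint gives \eqref{E:module}, because $\Theta(vv^*)\ge s(\bar\sigma)$.

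Now take $\rho=v_1\rho_1v_1^*+v_2\rho_2v_2^*$ and $x=v_1^*+v_2^*$ in \eqref{E:module}. We obtain $\phi(\rho_1+\rho_2)=\bar\rho_1+\bar\rho_2$ for $\rho_1,\rho_2\in\Pp_*^+$. Letting $g$ increase to $1$ gives the assertion.
\end{proof}

We return to an arbitrary $\M$. The second half of the next proof deals with linear maps and is essentially known (see \cite{She}). We include it for completeness.

\begin{proposition}\label{P:main}
Let $\phi$ be an orthogonal map. Suppose that the unit of the semifinite summand of $\M$ is the strong limit of a net of projections $e_i$ such that $\phi$ is additive on each $(e_i\M e_i)_*^+$. Then $\phi$ is of the standard form.
\end{proposition}

\begin{proof}
By continuity $\phi$ is additive on the semifinite summand. Two positive normal functionals on the type III summand are supported in a common $\sigma$-finite corner, where Lemma \ref{L:III} applies. The two summands are orthogonal, so $\phi$ is additive on $\M_*^+$. Hence $\phi(\rho)=\rho\circ\Psi$ for a normal unital positive map $\Psi:\N\to\M$. Its support is the projection $J(1)$ of \eqref{E:J}, so $\Psi$ is unital and faithful on $\N_0=J(1)\N J(1)$.

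For a projection $e$, the positive contraction $\Psi(J(e))$ has expectation one in the states supported in $e$, and zero in those supported in $1-e$. Thus $\Psi(J(e))=e$. Let
\[
\mathcal J=\{y=y^*\in\N_0:\Psi(y^2)=\Psi(y)^2\}.
\]
By Kadison's inequality, a self-adjoint $y\in\N_0$ lies in $\mathcal J$ if and only if $\Psi(yy'+y'y)=\Psi(y)\Psi(y')+\Psi(y')\Psi(y)$ for all self-adjoint $y'\in\N_0$. It follows that $\mathcal J$ is a $\sigma$-weakly closed Jordan algebra on which $\Psi$ is a Jordan homomorphism. This homomorphism is injective by faithfulness, and therefore isometric. Since $J(e)\in\mathcal J$, its range contains all projections, and so it is the whole self-adjoint part of $\M$. The inverse is an order isomorphism, hence normal, and its complexification is the required Jordan *-monomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Gleason}]
By the type decomposition we can choose the $e_i$ so that each $e_i\M e_i$ is finite, $\sigma$-finite and without type $\mathrm I_2$ summand. On a homogeneous summand of type $\mathrm I_n$ with $n\ge3$, use projections of constant finite rank at least three on their central supports. Now apply Lemma \ref{L:finite} and Proposition \ref{P:main}.
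\end{proof}

To pass to divergences we need two more lemmas. The first provides uniform continuity.

\begin{lemma}\label{L:unif}
Let $D$ be a divergence that is positive on pairs of distinct states of $\mathbb C^2$. Assume that $D$ tends to zero on pairs of pure states of $M_2(\mathbb C)$ whose distance tends to zero. Then, for pairs of normal states on arbitrary algebras, $D(\rho_n\|\sigma_n)\to0$ if and only if $\|\rho_n-\sigma_n\|\to0$.
\end{lemma}

\begin{proof}
Compression to a two dimensional subspace of $L^2(\M)$ containing $\rho^{1/2}$ and $\sigma^{1/2}$ is a channel. It produces $\rho,\sigma$ from two pure states, which are close when $\|\rho-\sigma\|$ is small. Conversely, let $\|\rho-\sigma\|\ge2\varepsilon$, and choose a projection $e$ with $c=\rho(e)-\sigma(e)\ge\varepsilon$. Measuring the effect $\frac12+\frac\varepsilon{2c}(e-\sigma(e))$ shows that
\[
D(\rho\|\sigma)\ge D\bigl((\tfrac{1+\varepsilon}2,\tfrac{1-\varepsilon}2)\,\|\,(\tfrac12,\tfrac12)\bigr)>0.\qedhere
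\]
\end{proof}

The lemma applies to $\Daz$ for admissible $(\alpha,z)$, since $\Qaz=|\ip\xi\eta|^{2z}$ on the pure states given by unit vectors $\xi,\eta$. The second lemma replaces Gleason's theorem in type $\mathrm I_2$.

\begin{lemma}\label{L:second}
Let $\A,\tau,D$ be as in Theorem \ref{T:diff} and let $\omega\in\St(\N)$. Let $J_0$ be a map from the self-adjoint part of $\A$ to $\N_\omega$ which agrees with a unital *-homomorphism on each $C^*(1,x)$ and satisfies $\omega\circ J_0=\tau$. If
\[
\Daz(J_0(A)\omega\|J_0(B)\omega)\le D(A\|B),\qquad A,B\in\Dt,
\]
then $J_0$ is linear and extends to a Jordan *-monomorphism.
\end{lemma}

\begin{proof}
Let $x,y$ be self-adjoint with trace zero. For $A=1+tx$, $B=1+ty$ and small $t$, each quantity in \eqref{E:list} is the trace of a convergent power series in $tx,ty$. The trace of a word of length at most two does not depend on the order of its letters. So, as in the commutative case,
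\[
Q(1+tx\|1+ty)=1-\tfrac12\alpha(1-\alpha)t^2\tau((x-y)^2)+O(t^3).
\]
The state $\omega$ is a trace on $\N_\omega$, and $\Qaz(a\omega\|b\omega)$ is given there by the first formula in \eqref{E:list}. The same expansion therefore holds on the target side. The hypothesis gives $\omega((J_0(x)-J_0(y))^2)\le\tau((x-y)^2)$, that is, $\omega(J_0(x)J_0(y))\ge\tau(xy)$. Replacing $y$ by $-y$ we get equality, and adding scalars extends it to all self-adjoint $x,y$. It follows that $\omega((J_0(x+y)-J_0(x)-J_0(y))^2)=0$. So $J_0$ is linear. It preserves squares, and it is injective because $\omega(J_0(x)^2)=\tau(x^2)$.
\end{proof}

We can now prove the remaining rigidity statements.

\begin{proof}[Proof of Theorem \ref{T:Renyi}]
Assume (iii) and fix $\nu\in\St(\M)$. The map $J'(x)=J(x)+\nu(x)(1-J(1))$ is normal, unital and positive, and $\phi(\rho)\circ J'=\rho$. Applying \eqref{E:dpi} to $\Psi$ and to $J'$ gives (i). Since $\Daz(\rho\|\sigma)=\infty$ exactly when $\rho\perp\sigma$, (i) implies (ii).

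Assume (ii). By Lemma \ref{L:unif}, $\phi$ is uniformly continuous. We show that it respects orthogonal mixtures. As $\Qaz(\rho\|\sigma)=Q_{1-\alpha,z}(\sigma\|\rho)$, we may suppose $\alpha\ge1/2$. Admissibility then gives $p=z/(1-\alpha)>1$. Let $\rho_1\perp\rho_2$ be states and $\sigma=t_1\rho_1+t_2\rho_2$, where $t_i>0$ and $t_1+t_2=1$. Put $e_i=s(\bar\rho_i)$, $e_3=1-e_1-e_2$ and $b=\bar\sigma^{1/p}$. By H\"older's inequality,
\[
t_i^{1-\alpha}=\Qaz(\rho_i\|\sigma)\le\Qaz(\bar\rho_i\|\bar\sigma)\le\|b^{1/2}e_i\|_{2p}^{2z}=\|e_ibe_i\|_p^z\qquad(i=1,2).
\]
Thus $\|e_ibe_i\|_p^p\ge t_i$, and $b_0=\sum_{i=1}^3e_ibe_i$ has norm at least $1=\|b\|_p$. But $b_0$ is an average of unitary conjugates of $b$, one of which is $b$, and $L^p(\N)$ is strictly convex. Hence $b=b_0$, and $\bar\sigma=t_1\sigma_1+t_2\sigma_2$ with states $\sigma_i$ supported in $e_i$. The displayed inequality now gives $\Qaz(\bar\rho_i\|\sigma_i)\ge1$, so $\sigma_i=\bar\rho_i$ by Lemma \ref{L:unif}.

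Therefore $\phi$ is an orthogonal map. On each corner that has a faithful normal tracial state, the map $J_0$ of Lemma \ref{L:finite} is linear by Lemma \ref{L:second}, so $\phi$ is additive there. Proposition \ref{P:main} yields (iii).

Finally, a map satisfying (i) on a dense subset is uniformly continuous by Lemma \ref{L:unif}. Its continuous extension satisfies (i) because $\Qaz$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:diff}]
Put $\omega=\phi(1)$. Let $x\in\A$ be self-adjoint with spectrum $X$. The invertible densities in $C^*(1,x)$ are dense in $\St(L^\infty(X,\tau))$, and on them $D$ is the classical R\'enyi divergence. By Theorem \ref{T:Renyi} and Lemma \ref{L:finite}, there is a unital *-homomorphism $C^*(1,x)\to\N_\omega$ that carries $\tau$ to $\omega$ and sends each invertible density $A$ to the element $J(A)$ with $\phi(A)=J(A)\omega$. This formula shows that the homomorphisms obtained for different $x$ are compatible. By Lemma \ref{L:second} they combine to a Jordan *-monomorphism $J$.

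The map $J$ preserves the products $aba$ and the continuous functional calculus, and $\omega\circ J=\tau$. Hence $\Daz(\phi(A)\|\phi(B))$ equals the $\alpha$-$z$ entropy of $A,B$ in $\A$, and $D$ coincides with this entropy on $\Dt$. If $\N$ is commutative, this holds for both $z=1$ and $z=2$. By \cite[Theorem 3]{Mol}, applied to the identity map, two different entropies of order $\alpha<1$ from \eqref{E:list} coincide on $\Dt$ only if $\A$ is commutative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:strict}]
Let $\phi$ preserve $D$. Strictness, applied to the channel that discards the system, shows that $D(\rho\|\sigma)>0$ for $\rho\ne\sigma$. So $\phi$ is uniformly continuous by Lemma \ref{L:unif}.

Put $\kappa(t)=D((1,0)\|(t,1-t))$. For $t<t'$, a channel takes the pair with parameter $t$ to the pair with parameter $t'$. It decreases their norm distance and so cannot be reversed. Hence $\kappa$ is strictly decreasing. If $\rho_1\perp\rho_2$, then the pair $\rho_1$, $t\rho_1+(1-t)\rho_2$ and the above classical pair can be converted into each other by channels, so its divergence is $\kappa(t)$. In particular $D(\bar\rho_1\|\bar\rho_2)=\kappa(0)$. The channel that prepares $\bar\rho_1,\bar\rho_2$ from $(1,0),(0,1)$ is therefore reversible, and $\bar\rho_1\perp\bar\rho_2$.

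Let $\sigma=t_1\rho_1+t_2\rho_2$ with $t_i>0$, $t_1+t_2=1$, and let $e_i=s(\bar\rho_i)$. Measuring $e_i$ gives $\kappa(\bar\sigma(e_i))\le D(\bar\rho_i\|\bar\sigma)=\kappa(t_i)$, so $\bar\sigma(e_i)\ge t_i$. These are equalities, since $e_1\perp e_2$. By strictness the measurement can be reversed on the pair $\bar\rho_i,\bar\sigma$, which implies $\bar\sigma\ge t_i\bar\rho_i$. The positive functional $\bar\sigma-t_i\bar\rho_i$ vanishes on $e_i$, so $\bar\sigma e_i=t_i\bar\rho_i$. As $\bar\sigma(e_1+e_2)=1$, we get $\bar\sigma=t_1\bar\rho_1+t_2\bar\rho_2$. Thus $\phi$ is an orthogonal map, and Theorem \ref{T:Gleason} applies.
\end{proof}

We turn to universality. Fix $\alpha\ge1$. For $u,v>0$ put
\[
\ell(v)=\int_v^1s^{-\alpha}\,ds,\qquad\gamma(u,v)=u^\alpha(\ell(v)-\ell(u))+v-u.
\]
The function $\gamma$ is smooth, nonnegative and homogeneous of degree one, and it vanishes to second order on the diagonal. For strictly positive probability distributions,
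\begin{equation}\label{E:gamma}
\sum_i\gamma(P(i),P'(i))=\frac{e^{(\alpha-1)D_\alpha(P\|P')}-1}{\alpha-1},
\end{equation}
where the right side means $D_1(P\|P')$ if $\alpha=1$. The next lemma says that a single rare event can contribute to the divergence near one ordered pair of points and almost nowhere else. It uses that $\ell$ is unbounded at zero, which fails for $\alpha<1$.

\begin{lemma}\label{L:rare}
Let $(X,d)$ be compact, let $f,g\ge0$ be Lipschitz functions with disjoint supports, and let $m,\eta>0$. There is a continuous function $\lambda:X\to(0,m)$ such that, for all $x,y\in X$,
\[
\bigl|\gamma(\lambda(x),\lambda(y))+\gamma(m-\lambda(x),m-\lambda(y))-f(x)^\alpha g(y)^2\bigr|\le\eta\,d(x,y)^2.
\]
\end{lemma}

\begin{proof}
Define $\psi:[0,\infty)\to(0,1]$ by $\ell(\psi(t))=t^2$. Explicitly, $\psi(t)=(1+(\alpha-1)t^2)^{-1/(\alpha-1)}$ for $\alpha>1$, and $\psi(t)=e^{-t^2}$ for $\alpha=1$. The function $t^2\psi(t)^\alpha$ is bounded and $\psi'=-2t\psi^\alpha$. Hence $\psi$ and $\beta(t)=t\psi(t)^\alpha$ are Lipschitz, and
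\begin{equation}\label{E:psi}
\gamma(\psi(h),\psi(k))=2\int_h^k\bigl((t-h)\psi(h)^\alpha+\beta(h)-\beta(t)\bigr)\,dt\le C(h-k)^2.
\end{equation}
For parameters $a,b\ge1$ put
\[
u=(1+af)\,\psi(bg),\qquad\lambda=\frac u{a^\alpha b^2}.
\]
Below, $O_a$ allows constants that depend on $a$ but not on $b$. At each point $f$ or $g$ vanishes. Therefore, uniformly on $X$,
\[
u/a=f+O(1/a),\qquad\ell(u)=b^2g^2+O_a(1),\qquad u^\alpha\ell(u)=O_a(1).
\]
Consequently
\begin{equation}\label{E:far}
\gamma(\lambda(x),\lambda(y))=f(x)^\alpha g(y)^2+O(1/a)+O_a(b^{-2}).
\end{equation}
Let $r>0$ be the distance between the two supports. If $d(x,y)\ge r$, we use \eqref{E:far}. If $d(x,y)<r$, then one of $f,g$ vanishes at both points, and $f(x)g(y)=0$. When $f$ vanishes at both, \eqref{E:psi} gives $\gamma(\lambda(x),\lambda(y))=O(a^{-\alpha})d(x,y)^2$. When $g$ does, we get $O_a(b^{-2})d(x,y)^2$ instead. Finally, $\lambda=O_a(b^{-2})$ and its Lipschitz constant is $O_a(b^{-1})$. So for large $b$ the term containing $m-\lambda$ is $O_a(b^{-2})d(x,y)^2$. It remains to choose first $a$ and then $b$ large.
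\end{proof}

\begin{proof}[Proof of Theorem \ref{T:univ}]
Put $R=(e^{(\alpha-1)D}-1)/(\alpha-1)$, or $R=D$ if $\alpha=1$. Then $R$ satisfies the same hypotheses as $D$. We may assume that $X$ is compact. Indeed, if $(x_n)$ is dense and $d_n=\min\{1,d(\cdot,x_n)\}$, then $\sum_{n\ge1}2^{-n}|d_n(x)-d_n(y)|$ is a totally bounded metric, at most $d$, with the same topology. We pass to its completion and to the lower semicontinuous envelope of $R$.

Call a function on $X\times X$ \emph{realizable with mass $m$} if it equals $\sum_i\gamma(\lambda_i(x),\lambda_i(y))$ for countably many strictly positive functions with $\sum_i\lambda_i\equiv m$. Such functions can be added in countable number, and their masses add. Zero is realizable with any mass. By \eqref{E:gamma} we have to realize $R$ with mass one.

The nonnegative lower semicontinuous function $R-d^2$ is a sum of continuous functions $S_n\ge0$, $n\ge1$, which vanish on the diagonal. Thus $R=\sum_n(S_n+2^{-n}d^2)$. So it suffices to realize, with any prescribed mass $m>0$, a continuous function $R$ that vanishes on the diagonal and satisfies $R\ge cd^2$ for some $c>0$.

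Put $S=R-\frac c2d^2$ and let $\varepsilon>0$. Choose finitely many Lipschitz functions $\theta_i\ge0$ with $\sum\theta_i^{2\alpha}=1$, and let $c_{ik}$ be the minimum of $S$ on $\supp\theta_i\times\supp\theta_k$. If the supports have small enough diameter, then
\[
S(x,y)-\varepsilon\le\sum_{i,k}c_{ik}\theta_i(x)^{2\alpha}\theta_k(y)^{2\alpha}\le S(x,y).
\]
Whenever $c_{ik}>0$ the two supports are disjoint, and Lemma \ref{L:rare} applies to $f=c_{ik}^{1/\alpha}\theta_i^2$ and $g=\theta_k^\alpha$. We obtain a continuous function $B$, realizable with mass $m/2$, that differs from the above sum by at most $\frac c4d^2$. Hence
\[
\tfrac c4d^2\le R-B\le\tfrac{3c}4d^2+\varepsilon.
\]
Repeat the construction for $R-B$, with $c/4,\varepsilon/2,m/2$ in place of $c,\varepsilon,m$, and so on. The remainders tend to zero uniformly. Thus $R$ is a sum of realizable functions of total mass $m$.
\end{proof}

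\begin{proof}[Proof of Corollary \ref{C:univ}]
Araki's relative entropy is lower semicontinuous and at least $\frac12\|\rho-\sigma\|^2$, see \cite[Chapter 5]{OP}. This gives (a).

The quantities in (b) are continuous, so it is enough to check that they dominate the Umegaki relative entropy. For the Belavkin--Staszewski entropy this is the inequality of Hiai and Petz \cite{HP}. Let $\beta>1$ be the order. The second quantity in \eqref{E:list} equals $\Tr A(A^{1/2}B^{-1}A^{1/2})^{\beta-1}$, so by Jensen's inequality the corresponding entropy dominates that of Belavkin and Staszewski. The first quantity dominates the third by the Araki--Lieb--Thirring inequality \cite{Ara} and the Lie--Trotter formula. Finally, the Peierls--Bogoliubov inequality gives
\[
\log\Tr\exp\bigl(\log A+(\beta-1)(\log A-\log B)\bigr)\ge(\beta-1)\Tr A(\log A-\log B).\qedhere
\]
\end{proof}

\end{document}
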